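\documentclass[a4paper,reqno]{amsart}
\usepackage[allcolors=blue,colorlinks]{hyperref}
\usepackage{amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
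\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Flat simple modules]{Flat simple modules\\ over rings that are not regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider rings over which every simple module is flat. Ramamurthi
  asked in 1975 whether such a ring is von Neumann regular. We show that
  it need not be, even if the condition holds on both sides, and that the
  condition is not left-right symmetric. The examples are locally
  finite-dimensional algebras of dimension $\aleph_1$ over an arbitrary
  field, built from idempotents attached to irrational slopes. For
  locally finite-dimensional algebras of countable dimension, and for
  countable exchange rings, we prove that the answer is positive.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A ring is von Neumann regular precisely when all of its modules are flat,
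and it is natural to ask whether the simple modules already detect this.
Over a commutative ring they do (cf.~\cite{ware}). A ring whose simple
right modules are flat is called a \emph{right SF-ring}. These rings were
introduced by Ramamurthi \cite{ramamurthi}, who raised the following
problem: \emph{is every SF-ring regular?}

The answer is known to be positive under a variety of additional
hypotheses, for instance for reduced and for quasi-duo rings
(\cite{rege}) and under various chain conditions (\cite{xiao}); further
cases can be found in \cite{chen,zhou}. To our knowledge the problem has
remained open, both for one-sided and for two-sided SF-rings. In this
article we settle both versions in the negative. In fact, flatness of the
simple modules puts no bound at all on the flat dimension of the other
modules.
\begin{theorem*}[\ref{thm:two-sided}]
  Let $k$ be a field and $n\in\{1,2,3,\dots,\infty\}$. There is a locally
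  finite-dimensional $k$-algebra $R$ of dimension $\aleph_1$ with the
  following properties.
  \begin{enumerate}
  \item Every simple left and every simple right $R$-module is flat.
  \item $R$ has a non-zero ideal of square zero. In particular, $R$ is
    not regular.
  \item The weak global dimension of $R$ is $n$.
  \end{enumerate}
\end{theorem*}
No set-theoretic hypothesis beyond ZFC is needed. The nilpotent ideal can
be avoided: there are also examples which are left and right primitive
(Theorem~\ref{thm:primitive}). The same construction shows that the two
sides are independent of each other.
\begin{theorem*}[\ref{thm:one-sided}]
  Over every field there is a locally finite-dimensional, right
  semihereditary algebra which is a right SF-ring but not a left SF-ring.
\end{theorem*}
The difficulty in producing such rings is that one has to control
\emph{all} simple modules, in a situation where there is no hope of
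listing them. Our way around this has a parallel in the work of Kussin and
Laking on sheaves of irrational slope \cite[Sec.~9]{kussin:laking}. For an
elliptic or tubular curve and an irrational number $w$, they study the
heart $\Gg_w$ obtained by tilting the quasicoherent sheaves at the slope
$w$. They prove that every simple object $S$ of $\Gg_w$ is fp-injective,
and they do so without describing $S$. Their argument has two steps.
First, Serre duality
\[
  \D\Ext^1(F,S)\cong\Hom(S,\tau F),\qquad F\ \text{finitely presented},
\]
turns the claim into the statement that certain objects have no socle.
Second, a candidate for a simple subobject is shown to have a proper
subobject, by comparing it with objects of other slopes; see
\cite[Prop.~9.1, 9.3 and 9.6]{kussin:laking}.

Our proof has two similar steps, with $\Tor$ in place of $\Ext$. For a
square-zero extension $R=B\ltimes M$ of a regular algebra $B$, the role of
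Serre duality is played by the formula
\[
  \D\Tor^R_1(S,B)\cong\Hom_B(S,\D M),
\]
so that we need an injective module $\D M$ without socle. To obtain one we
define a regular algebra $A$ whose modules have slopes, in analogy with
\cite[Ch.~13]{reiten:ringel} and \cite[Sec.~8]{kussin:laking}. Each
rational number $q$ contributes two idempotents, one for each side of $q$,
and each irrational number $w$ contributes the limit of these idempotents
along its rational approximations. The elements of slope $w$ in a module
form a submodule, and this is the tool with which submodules are cut.
\begin{theorem*}[\ref{prop:countably-many} and \ref{cor:invisible}]
  Let $W$ be an uncountable set of positive irrational numbers. There are
  a locally matricial algebra $A$ and a left $A$-module $V\neq 0$ such
  that the following statements hold.
  \begin{enumerate}
  \item Every element of $V$ has all the slopes $w\in W$, whereas a
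    non-zero element of a right $A$-module has only countably many slopes.
  \item The injective module $\D V$ has no simple submodule. Equivalently,
    $S\otimes_AV=0$ for every simple right $A$-module $S$.
  \end{enumerate}
\end{theorem*}
The proofs below need only basic ring theory. Two
ingredients are classical. The combinatorial fact behind (1) is the
standard example of a Luzin gap in the binary tree
(cf.~\cite{todorcevic}). That an uncountable family of ideals in a regular
ring can restrict the simple modules is familiar from the prime,
non-primitive regular rings of \cite{domanov,abrams:bell:rangaswamy}.

The size of our examples cannot be reduced within their class.
\begin{theorem*}[\ref{thm:countable}]
  Let $R$ be a countable exchange ring, or a locally finite-dimensional
  algebra of countable dimension. If $R$ is a right SF-ring, then $R$ is
  regular.
\end{theorem*}
We do not decide the problem for arbitrary countable rings, nor for simple
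rings.

The paper is organised as follows. Section~\ref{sec:flatness} reduces the
flatness of simple modules to the vanishing of a socle. In
Section~\ref{sec:slopes} we define the algebra $A$ and the slopes of its
modules, and in Section~\ref{sec:socle} we use the slopes to produce
injective modules without socle. The counterexamples are assembled in
Section~\ref{sec:uncountable}, and the positive result is proved in
Section~\ref{sec:countable}. The final section contains the primitive
examples and the remaining questions.

\subsection*{Notation}
Rings are associative with $1$, and \emph{regular} means von Neumann
regular. For an element $x$ of a ring $R$ we put
$\ell(x)=\{l\in R\mid lx=0\}$. Finite sets count as countable.\medskip

We fix a field $k$. Algebras are $k$-algebras, $k$ acts centrally on
bimodules, $\otimes$ stands for $\otimes_k$, and $\D=\Hom_k(-,k)$. If $P$
is a left module, then $\D P$ is a right module via
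$(\theta a)(p)=\theta(ap)$.\medskip

An algebra is \emph{locally finite-dimensional} if each finite subset lies
in a finite-dimensional subalgebra. It is \emph{locally matricial} if this
subalgebra can always be chosen to be a finite product of full matrix
algebras over $k$. Locally matricial algebras are regular, and their class
is closed under opposites, finite products and tensor products.

\section{Flatness and duality}\label{sec:flatness}
\subsection*{Flat simple modules}
\begin{definition}
  A ring $R$ is a \emph{right SF-ring} if every simple right $R$-module is
  flat. \emph{Left SF-rings} are defined in the same way.
\end{definition}
We will use the following standard facts, together with their left-hand
versions.
\begin{lemma}[{\cite[(4.21), (4.23)]{lam}, \cite[Thm.~1.11]{goodearl}}]
  \label{lem:standard}
  Let $R$ be a ring.
  \begin{enumerate}
  \item $R$ is regular if and only if every right $R$-module is flat. In
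    this case every finitely generated submodule of a free module is a
    direct summand.
  \item Let $\fa$ be a right ideal. Then $R/\fa$ is flat if and only if
    $x\in\fa x$ for every $x\in\fa$. \qed
  \end{enumerate}
\end{lemma}

\subsection*{Square-zero extensions}
Let $B$ be a regular algebra and $M$ a $B$-bimodule. We denote by
$R=B\ltimes M$ the algebra $B\oplus M$ with multiplication
$(b,m)(b',m')=(bb',bm'+mb')$. Every $B$-module is an $R$-module via
$R/M=B$. We write $M^{\otimes i}$ for the $i$-th tensor power of $M$ over
$B$, with $M^{\otimes 0}=B$. The next lemma is an easy case of the
computations in \cite{palmer:roos,fossum:griffith:reiten}.
\begin{lemma}\label{lem:tor}
  Let $Y$ be a right $B$-module and $i\geq 0$. Then
  $\Tor^R_i(Y,B)\cong Y\otimes_BM^{\otimes i}$. Moreover, $Y$ has flat
  dimension at most $i$ over $R$ if and only if
  $Y\otimes_BM^{\otimes(i+1)}=0$.
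\end{lemma}
\begin{proof}
  Since $R=B\oplus M$ as a left $B$-module, there is an exact sequence of
  right $R$-modules
  \[
    0\ra Y\otimes_BM\ra Y\otimes_BR\ra Y\ra 0.
  \]
  The middle term is flat because $Y$ is flat over $B$, and the left term
  is again a $B$-module. By iterating we obtain a flat resolution of $Y$
  whose $i$-th term is $Y\otimes_BM^{\otimes i}\otimes_BR$. Each
  differential has its image in the submodule generated by multiplication
  with $M$, and so it vanishes after applying $-\otimes_RB$. This proves
  the formula and the ``only if'' part. If
  $Y\otimes_BM^{\otimes(i+1)}=0$, then the resolution has length at most
  $i$.
\end{proof}
\begin{proposition}\label{prop:criterion}
  Let $B$ be a regular algebra, $M\neq 0$ a $B$-bimodule and
  $R=B\ltimes M$.
  \begin{enumerate}
  \item For every simple right $R$-module $S$ we have
    $\D\Tor_1^R(S,B)\cong\Hom_B(S,\D M)$. The ring $R$ is a right SF-ring
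    if and only if the right $B$-module $\D M$ has no simple submodule.
  \item $R$ is not regular, and its weak global dimension is
    $\sup\{i\mid M^{\otimes i}\neq 0\}$.
  \item If $B$ is locally finite-dimensional, then so is $R$.
  \end{enumerate}
  In \textup{(1)} the right module structure of $\D M$ is induced by the
  left module structure of $M$.
\end{proposition}
\begin{proof}
  (1) As $M$ is a nilpotent ideal, the simple $R$-modules are the simple
  $B$-modules. By Lemma~\ref{lem:tor}, $S$ is flat over $R$ if and only if
  $\Tor^R_1(S,B)\cong S\otimes_BM$ is zero. The claim follows from the
  adjunction $\D(S\otimes_BM)\cong\Hom_B(S,\D M)$.

  (2) For $x\in M$ we have $xRx=0$, so $R$ is not regular. Every right
  $R$-module $Z$ is an extension of the $B$-modules $Z/ZM$ and $ZM$. Hence
  Lemma~\ref{lem:tor} shows that the supremum is an upper bound for all
  flat dimensions. It also shows that the supremum is the flat dimension
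  of $B$.

  (3) A finite subset of $R$ lies in $B_0\oplus B_0M_0B_0$, for some
  finite-dimensional subalgebra $B_0\subseteq B$ and some
  finite-dimensional subspace $M_0\subseteq M$.
\end{proof}

\section{A regular algebra with irrational slopes}\label{sec:slopes}
\subsection*{Rational approximations}
We arrange the set $\QQ^+$ of positive rational numbers in the
Stern--Brocot tree, see \cite[Sec.~4.5]{graham:knuth:patashnik}. This is a
binary tree with root $1$ in which each element of $\QQ^+$ occurs exactly
once. For a positive irrational number $w$ and $q\in\QQ^+$ we put
\[
  \eps_w(q)=\begin{cases}+&\text{if}\ w>q,\\ -&\text{if}\ w<q.\end{cases}
\]
The \emph{path} of $w$ is the sequence $q_0=1,q_1,q_2,\dots$ in which
$q_{n+1}$ is the right child of $q_n$ if $\eps_w(q_n)=+$, and the left
child otherwise. This sequence converges to $w$. We write
$X_w=\{q_0,q_1,\dots\}$.
\begin{lemma}\label{lem:gap}
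  \begin{enumerate}
  \item If $w\neq w'$, then $X_w\cap X_{w'}$ is finite.
  \item Let $\eps\colon\QQ^+\ra\{+,-\}$ be any function. There are only
    countably many $w$ such that $\eps(q)=\eps_w(q)$ for all but finitely
    many $q\in X_w$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The two paths have different limits.

  (2) Suppose that $\eps$ and $\eps_w$ agree on $q_n,q_{n+1},\dots$. Then
  $q_{n+1},q_{n+2},\dots$ are determined recursively by $q_n$ and $\eps$,
  and hence so is their limit $w$. There are only countably many
  possibilities for $q_n$.
\end{proof}

\subsection*{The idempotents}
Let $u_0,u_1$ be the standard basis of the space $k^2$ of column vectors,
and put
\[
  e^+=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
  e^-=\begin{pmatrix}1&1\\0&0\end{pmatrix}.
\]
These idempotents have the same image $ku_0$ but different kernels. Thus
$u_0$ is fixed by both of them. In a right module this cannot happen.
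\begin{lemma}\label{lem:two-sides}
  Let $y$ be an element of a right module over the algebra of
  $2\times 2$ matrices. If $ye^+=y=ye^-$, then $y=0$.
\end{lemma}
\begin{proof}
  In terms of matrix units we have $e^+=e_{11}$ and $e^--e^+=e_{12}$. So
  $ye_{12}=0$, and $y=ye_{11}=ye_{12}e_{21}=0$.
\end{proof}
Let $V$ be the restricted tensor product of copies of $k^2$ indexed by
$\QQ^+$, taken with respect to $u_0$. It has a basis $(u_F)$ indexed by
the finite subsets $F\subseteq\QQ^+$, where $u_F$ has the factor $u_1$ at
the places in $F$ and the factor $u_0$ at all other places. If $(a_q)$ is
a family of $2\times2$ matrices such that $a_qu_0=u_0$ for almost all $q$,
then $\bigotimes_qa_q$ is a well-defined endomorphism of $V$. Such
endomorphisms are multiplied factor by factor.

From now on $F$ and $G$ denote finite subsets of $\QQ^+$. We need the
following operators on $V$.
\begin{itemize}
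\item $\Lambda_F$ is the span of the operators $\bigotimes_qa_q$ with
  $a_q=1$ for $q\notin F$. It is a full matrix algebra of size $2^{|F|}$.
\item $e_q^{\pm}\in\Lambda_{\{q\}}$ has the factor $e^\pm$ at $q$, and the
  factor $1$ elsewhere.
\item For a positive irrational number $w$, the idempotent $e_{w,F}$ has
  the factor $e^{\eps_w(q)}$ at each $q\in X_w\setminus F$, and the factor
  $1$ elsewhere.
\end{itemize}
\begin{lemma}\label{lem:relations}
  The following statements hold.
  \begin{enumerate}
  \item $e_{w,F}$ commutes with $\Lambda_F$. It commutes with $e_{w',F}$
    if $X_w\cap X_{w'}\subseteq F$.
  \item If $F\subseteq G$, then $e_{w,F}\in\Lambda_Ge_{w,G}$ and
    $e_{w,F}e_{w,G}=e_{w,F}=e_{w,G}e_{w,F}$.
  \item $e_{w,F}\,e_q^{\eps_w(q)}=e_{w,F}$ for every $q\in X_w\setminus F$.
  \item $e_{w,F}u_F=u_F$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The operators in (1) act on disjoint sets of factors. For (2), note that
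  $e_{w,F}$ is the product of $e_{w,G}$ and the idempotents
  $e_q^{\eps_w(q)}$ with $q\in X_w\cap(G\setminus F)$, and that all of
  these commute. Statements (3) and (4) hold because $e^\pm$ is idempotent
  and fixes $u_0$.
\end{proof}

\subsection*{The algebra}
Let $W$ be a set of positive irrational numbers. We call a pair $(E,F)$ of
finite sets $E\subseteq W$ and $F\subseteq\QQ^+$ \emph{admissible} if
$X_w\cap X_{w'}\subseteq F$ for all $w\neq w'$ in $E$. For such a pair let
$A_{E,F}$ be the subalgebra of $\End_k(V)$ generated by $\Lambda_F$ and
the $e_{w,F}$ with $w\in E$. By Lemma~\ref{lem:gap}~(1), every pair of
finite sets becomes admissible after enlarging $F$. By
Lemma~\ref{lem:relations}~(2), the algebra $A_{E,F}$ grows with $E$ and
$F$. Hence
\[
  A=A_W:=\bigcup_{(E,F)\ \text{admissible}}A_{E,F}
\]
is a subalgebra of $\End_k(V)$. It contains all $\Lambda_F$, and all
$e_{w,F}$ with $w\in W$.
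\begin{proposition}\label{prop:algebra}
  \begin{enumerate}
  \item $A$ is locally matricial, and hence regular.
  \item Let $a\in A$ and $w\in W$. Then $a$ commutes with $e_{w,G}$ for
    all sufficiently large $G$.
  \item $\dim_kA=\max\{|W|,\aleph_0\}$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) By Lemma~\ref{lem:relations}~(1), the idempotents $e_{w,F}$ with
  $w\in E$ are central in $A_{E,F}$. So $A_{E,F}$ is a factor algebra of a
  product of $2^{|E|}$ copies of $\Lambda_F$, and thus a product of full
  matrix algebras.

  (2) Choose an admissible pair $(E,F)$ with $w\in E$ and $a\in A_{E,F}$.
  For $G\supseteq F$ the pair $(E,G)$ is admissible, $a$ lies in
  $A_{E,G}$, and $e_{w,G}$ is central in this algebra.

  (3) The upper bound follows by counting admissible pairs, and the
  subalgebras $\Lambda_F$ show that the dimension is infinite. It remains
  to see that the $e_{w,\emptyset}$ are linearly independent. Let
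  $\sum_{i=1}^nc_ie_{w_i,\emptyset}=0$ with distinct $w_i$. Evaluating at
  $u_\emptyset$ gives $\sum_ic_i=0$. Choose $q\in X_{w_1}$ outside the
  other sets $X_{w_i}$. Then $e_{w_1,\emptyset}$ maps $u_{\{q\}}$ into
  $ku_\emptyset$, while the other idempotents fix $u_{\{q\}}$. Hence
  $\sum_{i>1}c_i=0$, and so $c_1=0$. By symmetry all $c_i$ vanish.
\end{proof}

\subsection*{Elements of slope $w$}
\begin{definition}
  Let $w\in W$. An element $y$ of a right $A$-module $Y$ \emph{has slope}
  $w$ if $ye_{w,F}=y$ for some $F$. We denote the set of these elements by
  $t_wY$. Similarly, an element $p$ of a left $A$-module has slope $w$ if
  $e_{w,F}p=p$ for some $F$.
\end{definition}
By Lemma~\ref{lem:relations}~(2), the defining equations remain true when
$F$ is enlarged.
\begin{lemma}\label{lem:submodule}
  Let $C$ be an algebra, $Y$ a right $A\otimes C$-module and $w\in W$.
  Then $t_wY$ is an $A\otimes C$-submodule of $Y$, and it contains
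  $Ye_{w,F}$ for every $F$.
\end{lemma}
\begin{proof}
  We have $t_wY=\bigcup_FYe_{w,F}$, which is a directed union of
  $C$-submodules. Let $y\in t_wY$ and $a\in A$. By
  Proposition~\ref{prop:algebra}~(2) there is a set $G$ such that
  $ye_{w,G}=y$ and $ae_{w,G}=e_{w,G}a$. Then $(ya)e_{w,G}=ya$.
\end{proof}
Left and right modules behave very differently with respect to slopes.
\begin{proposition}\label{prop:countably-many}
  \begin{enumerate}
  \item Every element of the left $A$-module $V$ has slope $w$ for every
    $w\in W$.
  \item A non-zero element of a right $A$-module has only countably many
    slopes.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) By Lemma~\ref{lem:relations}~(2) and~(4) we have $e_{w,G}u_F=u_F$
  whenever $F\subseteq G$. So $e_{w,G}$ fixes a given element of $V$ as
  soon as $G$ is large.

  (2) Let $y\neq 0$. We define $\eps\colon\QQ^+\ra\{+,-\}$ by putting
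  $\eps(q)=+$ if $ye_q^+=y$, and $\eps(q)=-$ otherwise. Suppose that
  $ye_{w,F}=y$, and let $q\in X_w\setminus F$. By
  Lemma~\ref{lem:relations}~(3) we have $ye_q^{\eps_w(q)}=y$. If
  $\eps_w(q)=+$, this says that $\eps(q)=+$. If $\eps_w(q)=-$, then
  Lemma~\ref{lem:two-sides}, applied to $\Lambda_{\{q\}}$, shows that
  $ye_q^+\neq y$, and so $\eps(q)=-$. Thus $\eps$ and $\eps_w$ agree on
  $X_w\setminus F$. The claim follows from Lemma~\ref{lem:gap}~(2).
\end{proof}

\section{Injective modules without socle}\label{sec:socle}
\emph{Throughout this section $W$ is uncountable and $A=A_W$.}\medskip

The following statement is our counterpart of
\cite[Prop.~9.1~(2)]{kussin:laking}: every candidate for a simple
submodule is cut at a suitable slope.
\begin{theorem}\label{thm:no-socle}
  Let $C$ be an algebra and $P$ a left $A\otimes C$-module in which every
  element has slope $w$ for every $w\in W$. Then the right
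  $A\otimes C$-module $\D P$ has no simple submodule.
\end{theorem}
\begin{proof}
  Let $Y\subseteq\D P$ be a submodule and $0\neq\theta\in Y$. By
  Proposition~\ref{prop:countably-many}~(2) there is a number $w\in W$
  which is not a slope of $\theta$. Hence the submodule $t_wY$ from
  Lemma~\ref{lem:submodule} is different from $Y$.

  Choose $p\in P$ with $\theta(p)\neq 0$, and then $F$ with $e_{w,F}p=p$.
  The element $\theta e_{w,F}$ belongs to $t_wY$, and
  $(\theta e_{w,F})(p)=\theta(p)\neq 0$. So $t_wY\neq0$, and $Y$ is not
  simple.
\end{proof}
\begin{corollary}\label{cor:invisible}
  The right $A$-module $\D V$ is non-zero and injective, and it has no
  simple submodule. We have $S\otimes_AV=0$ for every simple right
  $A$-module $S$.
\end{corollary}
\begin{proof}
  The module $V$ is flat since $A$ is regular, and so $\D V$ is injective.
  By Proposition~\ref{prop:countably-many}~(1), the theorem applies to
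  $C=k$ and $P=V$. Finally, $\D(S\otimes_AV)\cong\Hom_A(S,\D V)=0$.
\end{proof}
\begin{remark}
  The left module $V$ is faithful and simple. On the other hand, a simple
  right module $S$ satisfies $t_wS=0$ for all but countably many $w$, and
  is then annihilated by $e_{w,\emptyset}$. So $A$ is primitive on one
  side only. The first ring with this property was found by Bergman
  \cite{bergman}.
\end{remark}

\section{The uncountable case}\label{sec:uncountable}
\emph{In this section $W$ has cardinality $\aleph_1$ and $A=A_W$.}

\subsection*{One-sided SF-rings}
\begin{theorem}\label{thm:one-sided}
  The algebra
  \[
    R_W=\begin{pmatrix}A&V\\0&k\end{pmatrix}
  \]
  is a locally finite-dimensional, right semihereditary, right SF-ring. It
  is not a left SF-ring, and it is not regular.
\end{theorem}
\begin{proof}
  We have $R_W=B\ltimes V$ with $B=A\times k$, where $A$ acts on $V$ from
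  the left and $k$ acts from the right. By
  Proposition~\ref{prop:criterion} and Corollary~\ref{cor:invisible},
  $R_W$ is a locally finite-dimensional right SF-ring which is not
  regular. Let $S'$ be the one-dimensional simple left module given by the
  second factor of $B$. Then $V\otimes_BS'\cong V\neq0$, and so $S'$ is
  not flat by the left-hand version of Lemma~\ref{lem:tor}.

  A right $R_W$-module consists of a right $A$-module $Z_1$, a vector
  space $Z_2$ and a linear map $\mu\colon Z_1\otimes_AV\ra Z_2$. For the
  regular module we have $Z_1=A$, and $\mu$ is injective. Now let $Z$ be a
  finitely generated right ideal. Then $Z_1$ is a finitely generated right
  ideal of $A$, hence a direct summand. It follows that $Z_1$ is
  projective and that $\mu$ is injective for $Z$ as well. If $Y$ is a
  complement of the image of $\mu$ in $Z_2$, then $Z$ is the direct sum of
  the projective modules $(Z_1,Z_1\otimes_AV)$ and $(0,Y)$.
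\end{proof}

\subsection*{Two-sided SF-rings}
In order to treat both sides at once we pass to the locally matricial
algebra $\Gamma=A\otimes A^{\op}$. We regard $V$ as a left $A$-module and
also as a right $A^{\op}$-module. Then
\[
  P=V\otimes A^{\op}\qquad\text{and}\qquad Q=A\otimes V
\]
are a left and a right $\Gamma$-module, respectively, with
$\Gamma$ acting factor by factor. Let $N$ be the $\Gamma$-bimodule
$P\otimes Q$.
\begin{lemma}\label{lem:bimodule}
  \begin{enumerate}
  \item $\D N$ has no simple submodule, neither as a right nor as a left
    $\Gamma$-module.
  \item All tensor powers of $N$ over $\Gamma$ are non-zero.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) As a left module over the tensor factor $A$ of $\Gamma$, the
  bimodule $N$ is a direct sum of copies of $V$. So all of its elements
  have all slopes in $W$, and Theorem~\ref{thm:no-socle} with $C=A^{\op}$
  gives the statement for the right module $\D N$.

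  For the other side we view the right $\Gamma$-module $N$ as a left
  module over $\Gamma^{\op}=A^{\op}\otimes A$. The tensor factor $A$ acts
  through the copy of $V$ in $Q$, and so $N$ is a direct sum of copies of
  $V$ for this action too. We apply Theorem~\ref{thm:no-socle} once more.

  (2) We have
  \[
    Q\otimes_\Gamma P\cong(A\otimes_AV)\otimes(V\otimes_{A^{\op}}A^{\op})
    \cong V\otimes V\neq0.
  \]
  For $i\geq1$, the $i$-th tensor power of $N$ over $\Gamma$ is the tensor
  product over $k$ of $P$, of $i-1$ copies of $Q\otimes_\Gamma P$, and of
  $Q$.
\end{proof}
We can now prove the main result.
\begin{theorem}\label{thm:two-sided}
  Let $n\in\{1,2,3,\dots,\infty\}$. There is a locally finite-dimensional
  $k$-algebra $R$ of dimension $\aleph_1$ with the following properties.
  \begin{enumerate}
  \item $R$ is a left and right SF-ring.
  \item $R$ has a non-zero ideal of square zero, and is not regular.
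  \item The weak global dimension of $R$ is $n$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We take $R=B\ltimes M$, with $B$ and $M$ as follows. For $n=\infty$ let
  $B=\Gamma$ and $M=N$. For finite $n$ let
  $B=\Gamma_0\times\dots\times\Gamma_n$ be a product of copies of
  $\Gamma$, and let $M=N_1\oplus\dots\oplus N_n$. Here $N_i$ is a copy of
  $N$ on which $B$ acts through $\Gamma_{i-1}$ from the left and through
  $\Gamma_i$ from the right.

  In both cases $B$ is locally matricial, and $B$ and $M$ have dimension
  $\aleph_1$ by Proposition~\ref{prop:algebra}~(3). So $R$ is locally
  finite-dimensional of dimension $\aleph_1$. On either side, $\D M$ is a
  finite direct sum of copies of $\D N$, on each of which $B$ acts through
  one factor $\Gamma$. By Lemma~\ref{lem:bimodule}~(1) it has no simple
  submodule. Thus (1) follows from Proposition~\ref{prop:criterion}~(1),
  applied to $R$ and to $R^{\op}$.

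  If $n=\infty$, then all $M^{\otimes i}$ are non-zero by
  Lemma~\ref{lem:bimodule}~(2). If $n$ is finite, then
  $N_i\otimes_BN_j=0$ unless $j=i+1$. Hence
  $M^{\otimes n}=N_1\otimes_B\dots\otimes_BN_n$, which is non-zero by the
  same lemma, and $M^{\otimes(n+1)}=0$. Now (2) and (3) follow from
  Proposition~\ref{prop:criterion}~(2).
\end{proof}

\section{The countable case}\label{sec:countable}
We now show that uncountably many slopes were needed. Recall from
\cite{nicholson} that $R$ is an \emph{exchange ring} if for every $a\in R$
there is an idempotent $g\in aR$ with $1-g\in(1-a)R$. Finite-dimensional
algebras are exchange rings, and hence so are locally finite-dimensional
algebras.

\subsection*{Idempotents in annihilators}
\begin{lemma}\label{lem:sequence}
  Let $R$ be a right SF-ring and $x\in R$. Assume that $\ell(x)$ contains
  idempotents $e_0,e_1,\dots$ with $e_0R\subseteq e_1R\subseteq\cdots$
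  such that the following holds: for every $l\in\ell(x)$ there is an index
  $n$ with $e_nR+(1-l)R=R$. Then $x\in xRx$.
\end{lemma}
\begin{proof}
  Suppose that the right ideal $xR+\bigcup_ne_nR$ is contained in a
  maximal right ideal $\fm$. Since $R/\fm$ is flat,
  Lemma~\ref{lem:standard}~(2) gives an element $m\in\fm$ with $x=mx$.
  Then $l=1-m$ lies in $\ell(x)$, and $e_nR+(1-l)R\subseteq\fm$ for all
  $n$. This contradicts the assumption.

  Hence $1=xr+e_nr'$ for some $n$ and some $r,r'\in R$. Multiplying by
  $1-e_n$ from the left and using $e_nx=0$, we get $1-e_n=xr$. Therefore
  $xrx=(1-e_n)x=x$.
\end{proof}
The passage from $ar$ to $ra$ in the next proof is a standard device for
exchange rings, cf.\ \cite{nicholson,khurana:lam:nielsen}.
\begin{lemma}\label{lem:step}
  Let $L$ be a left ideal of an exchange ring $R$, let $e\in L$ be an
  idempotent, and let $l\in L$. There is an idempotent $f\in L$,
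  orthogonal to $e$, such that $(e+f)R+(1-l)R=R$.
\end{lemma}
\begin{proof}
  Put $u=1-e$ and $a=ulu=ul-ule\in L$. Choose an idempotent $g=ar$ with
  $1-g\in(1-a)R$. Replacing $r$ by $urg$, we may assume that $r=ur=rg$.
  Let $f=ra\in L$. Then $f^2=rga=f$ and $f=ufu$, so $f$ is an idempotent
  orthogonal to $e$. Moreover, $fr=rg=r$.

  Let $\fa=(e+f)R+(1-l)R=eR+fR+(1-l)R$. This right ideal contains $r=fr$,
  and it contains
  \[
    1-a=e+u(1-l)u=e+(1-l)u-e(1-l)u.
  \]
  Hence it contains both $g=r-(1-a)r$ and $1-g$. So $\fa=R$.
\end{proof}

\subsection*{Regularity}
\begin{theorem}\label{thm:countable}
  Let $R$ be a right SF-ring. Then $R$ is regular in each of the following
  cases.
  \begin{enumerate}
  \item $R$ is a countable exchange ring.
  \item $R$ is a locally finite-dimensional algebra of countable
    dimension.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $x\in R$. We construct idempotents as in Lemma~\ref{lem:sequence},
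  starting with $e_0=0$.

  (1) Write $\ell(x)=\{l_1,l_2,\dots\}$. Given $e_{n-1}$, we apply
  Lemma~\ref{lem:step} to $L=\ell(x)$, $e=e_{n-1}$ and $l=l_n$, and we put
  $e_n=e_{n-1}+f$. Then $e_{n-1}R\subseteq e_nR$ and $e_nR+(1-l_n)R=R$.

  (2) Write $R$ as the union of a chain $R_1\subseteq R_2\subseteq\cdots$
  of finite-dimensional subalgebras, and put $L_n=\ell(x)\cap R_n$. This
  is a left ideal of $R_n$. Among the idempotents $e\in L_n$ with
  $e_{n-1}\in eR_n$, choose $e_n$ such that $\dim_ke_nR_n$ is maximal. Let
  $l\in L_n$, and apply Lemma~\ref{lem:step} in $R_n$ to $e_n$ and $l$.
  The resulting idempotent $f$ is zero, by maximality. Hence
  $e_nR_n+(1-l)R_n=R_n$. As every element of $\ell(x)$ lies in some $L_n$,
  the assumption of Lemma~\ref{lem:sequence} is satisfied.
\end{proof}
The algebra $R_W$ of Theorem~\ref{thm:one-sided} is defined for every set
$W$ of positive irrational numbers, and we obtain the following dichotomy.
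\begin{corollary}
  $R_W$ is a right SF-ring if and only if $W$ is uncountable.
\end{corollary}
\begin{proof}
  If $W$ is uncountable, we apply Corollary~\ref{cor:invisible} and
  Proposition~\ref{prop:criterion}~(1). If $W$ is countable, then $R_W$ is
  locally finite-dimensional of countable dimension and not regular, so it
  is not a right SF-ring by the theorem.
\end{proof}
\begin{remark}
  If the left ideal $Rx$ is projective, then $\ell(x)=Re$ for an
  idempotent $e$. For $l\in Re$ we have $(1-l)(1-e)=1-e$, and so
  Lemma~\ref{lem:sequence} applies to the constant sequence $e$. This
  recovers the known fact that a \emph{left} semihereditary right SF-ring
  is regular (cf.~\cite{chen}). Theorem~\ref{thm:one-sided} shows that the
  side matters.
\end{remark}

\section{Additional results related to primitive rings}\label{sec:primitive}
The rings of Section~\ref{sec:uncountable} fail to be regular because of a
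nilpotent ideal. One might therefore hope for a positive answer for
semiprime or semiprimitive rings. This fails as well.
\begin{theorem}\label{thm:primitive}
  Over every field there is a left and right primitive algebra which is a
  left and right SF-ring but is not regular.
\end{theorem}
\begin{proof}
  Let $R$ be one of the algebras from Theorem~\ref{thm:two-sided}, and let
  $U$ be the free left module $R^{(\NN)}$. We identify $R$ with its image
  in $\End_k(U)$. Let $\Ff$ be the ideal of operators of finite rank in
  $\End_k(U)$. Every non-zero element of $R$ has infinite rank on $U$.
  Hence $R'=R+\Ff$ is an algebra with $R'/\Ff\cong R$, and so $R'$ is not
  regular.

  The left $R'$-module $U$ and the right $R'$-module $\D U$ are faithful.
  They are simple, because $\Ff$ contains all operators of rank one. So
  $R'$ is primitive on both sides. If $e$ is an idempotent of rank one,
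  then $R'e\cong U$ and $eR'\cong\D U$.

  For each $f\in\Ff$ there are idempotents $e',e''\in\Ff$ with
  $e'f=f=fe''$, namely a projection onto the image of $f$ and a projection
  along its kernel. By Lemma~\ref{lem:standard}~(2), $R'/\Ff$ is flat over
  $R'$ on both sides. Consequently every flat $R$-module is flat over
  $R'$.

  Let $S$ be a simple right $R'$-module. If $S\Ff=0$, then $S$ is a simple
  $R$-module, so it is flat over $R$ and hence over $R'$. Otherwise
  $Sf\neq0$ for some operator $f$ of rank one. Writing $f=ef$ with an
  idempotent $e$ of rank one, we get $Se\neq0$. Then there is a non-zero
  morphism $eR'\ra S$ between simple modules, and $S$ is projective. The
  argument for left modules is the same.
\end{proof}
Our method uses a large supply of two-sided ideals, one for each slope. By
Theorem~\ref{thm:countable}, a countable example could not be an exchange
ring. The following cases are therefore not covered by our results.
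\begin{question}
  Is every countable SF-ring regular? Is every simple SF-ring regular?
\end{question}

\end{document}
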